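\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\let\epsilon=\varepsilon
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Rc}{\mathcal R}
\newcommand{\bP}{\mathbf P}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\WF}{WF}

\title{The first Ruelle resonance from Birkhoff's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Humbert's theorem on the leading Ruelle resonances of a transitive Anosov flow with a smooth real potential. We compute the residue of the resolvent directly, by comparing the volume with a leaf measure along stable manifolds and applying Birkhoff's theorem. One scalar computation covers functions and forms of every degree. When the flow does not preserve a volume, the formula for the first resonance on functions requires the stable Jacobian instead of the unstable one, and we prove it in this corrected form.
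\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\varphi_t$ is a smooth flow with generator $X$ on a closed connected Riemannian manifold $\M$ of dimension $n\geq 3$. The Riemannian volume is written $\vol$.

\begin{assumption}\label{ass}
The flow is Anosov and has a dense orbit. The stable and unstable bundles $E_s$ and $E_u$, of ranks $d_s$ and $d_u$, are orientable. The potential $V$ belongs to $C^\infty(\M,\mathbb R)$.
\end{assumption}

\subsection{Leading resonant state}

Let $E_u^*$ and $E_s^*$ be the annihilators of $E_u\oplus\mathbb RX$ and $E_s\oplus\mathbb RX$. For $0\leq k\leq n-1$, the operator $\bP:=-\mathcal L_X+V$ acts on
\[
\mathscr E_0^k:=C^\infty\big(\M;\Lambda^k(E_u^*\oplus E_s^*)\big),
\]
the space of smooth complex $k$-forms annihilated by $\iota_X$. A \emph{resonant state} at $\lambda\in\mathbb C$ is a distributional section $u$ of the same bundle such that
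\[
(\bP-\lambda)u=0,\qquad \WF(u)\subset E_u^*.
\]
The set $\Res_k$ of \emph{Ruelle resonances} consists of those $\lambda$ for which a non-zero resonant state exists. The \emph{critical axis} $\mathcal C_k$ is the vertical line with abscissa $\sup\re(\Res_k)$.

We write $P(W)$ for the topological pressure of a potential $W$, and set
\[
J^u(x):=-\frac{d}{dt}\Big|_{t=0}\log\big|\det d\varphi_t|_{E_u(x)}\big|,\qquad J^s:=J^u+\dv X .
\]
Thus $J^s$ is the infinitesimal Jacobian of the flow on $T\M/(E_u\oplus\mathbb RX)\simeq E_s$. A H\"older potential $W$ determines a system $m^s_W$ of \emph{leaf measures} on the stable manifolds. Integrating over weak unstable plaques against this system produces a measure $\eta_W$ on $\M$, see \eqref{eq:eta}. It also produces a current, still denoted by $m^s_W$, see \eqref{eq:current}. Measures are identified with distributions by means of $\vol$.

\begin{theo}\label{main}
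Under Assumption \ref{ass}, the following statements hold.
\begin{enumerate}
\item The critical axes in degrees $0$ and $d_s$ are
\[
\mathcal C_0=\{\re\lambda=P(V+J^s)\},\qquad \mathcal C_{d_s}=\{\re\lambda=P(V)\}.
\]
The resonances on these axes, in the respective degrees, have no Jordan block.
\item The number $P(V+J^s)$ is a simple resonance on functions, and its space of resonant states is $\mathrm{Span}(\eta_{V+J^s})$.
\item The number $P(V)$ is a simple resonance on $d_s$-forms, and its space of resonant states is $\mathrm{Span}(m^s_V)$.
\item For $k\neq d_s$ one has $\Res_k\subset\{\re\lambda\leq P(V)-\theta|k-d_s|\}$, where $\theta>0$ is the hyperbolicity rate in \eqref{eq:anosov}.
\end{enumerate}
\end{theo}

This is the main theorem of Humbert \cite[Theorem 1]{Hum}, with an explicit gap in (4) and with one correction.

\begin{rmk}\label{rmk}
The arXiv version of \cite{Hum} has $V+J^u$ where we have $V+J^s$. The two coincide if the flow preserves $\vol$, and they are cohomologous if it preserves another smooth volume. For a general flow, $P(V+J^u)$ is the first resonance of $-\mathcal L_X+V$ on \emph{densities}, as one sees by applying Theorem \ref{main} to $V-\dv X$.

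On functions the correction cannot be avoided. Suppose that $P(V+J^s)=P(V+J^u)$ for every smooth $V$. By continuity of the pressure, $P(W+\dv X)=P(W)$ for every continuous $W$, so $P(N\dv X)=P(0)$ for all $N\in\mathbb Z$. The variational principle then forces $\dv X$ to have mean zero on every closed orbit. This property is destroyed by arbitrarily small perturbations of $X$, which preserve Assumption \ref{ass}.
\end{rmk}

For hyperbolic maps, results of this kind are due to Gou\"ezel and Liverani \cite{GL}. For flows with $V=0$, see \cite{BL} for functions and \cite{GLP} for forms. The leading resonances have since been studied for higher rank actions in \cite{Hum2} and \cite[Section 4]{GBLW}.

The proof in \cite{Hum} begins by bounding the wavefront sets of the leaf measures, which requires leafwise smoothness of their densities. It builds adapted norms and studies the spectrum of the remainder of a parametrix. Simplicity comes from restricting an arbitrary state to the leaves, proving that the restrictions vary H\"older continuously, and invoking a uniqueness theorem for leaf measures. Functions and $d_s$-forms are treated separately, and the other degrees require the Guillemin trace formula. None of these steps is needed below.

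\subsection{Weighted correlations}

For a real H\"older potential $W$, put $S_tW:=\int_0^tW\circ\varphi_\tau\,d\tau$. For $f,g\in C^0(\M)$, define
\begin{equation}\label{eq:T}
\begin{gathered}
\Phi:=W-J^u-P(W),\qquad T_tg:=e^{S_t\Phi}\,g\circ\varphi_t,\\
I^W_t(f,g):=\int_\M f\,T_tg\;d\vol .
\end{gathered}
\end{equation}
All of Theorem \ref{main} follows from the next statement, which involves only continuous functions.

\begin{theo}\label{corr}
For $f,g\in C^0(\M)$, the function $t\mapsto I_t^W(f,g)$ is bounded on $[0,\infty)$, and
\[
\lim_{\epsilon\to0^+}\epsilon\int_0^\infty e^{-\epsilon t}I^W_t(f,g)\,dt=c_W(f)\,\eta_W(g).
\]
The number $c_W(f)$ does not depend on $g$, and it is positive if $f\geq0$ and $f\not\equiv0$.
\end{theo}

The bound locates the resonances and excludes Jordan blocks. The limit is the residue of the resolvent, which therefore has rank one. Since the range of a residue consists of resonant states, the wavefront set condition on $\eta_W$ and $m^s_V$ comes out as a conclusion and never has to be checked.

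The ideas behind Theorem \ref{corr} are classical. Lemma \ref{hopf} is Hopf's argument \cite{Hop}. Proposition \ref{compare} adapts the transversal comparison, going back to Margulis \cite{Mar}, by which Roblin \cite{Rob} passed from Bowen--Margulis--Sullivan correlations to Haar correlations; see also \cite[Section 5]{OW}. In that setting $\eta_W$ is the Burger--Roblin measure, whose link with leading resonant states appears in \cite{GBLW}. Volumes with weights as in \eqref{eq:T} are used in \cite{PP} to construct equilibrium states. Our contribution is the observation that these arguments give the whole of Theorem \ref{main}.

\smallskip\noindent\textbf{Outline of article.}
\begin{itemize}
\item Section \ref{prelim} states the three results that we quote: absolute continuity, the basic properties of leaf measures, and the meromorphic continuation of the resolvent. Each is also used in some form in \cite{Hum}.
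\item Section \ref{functions} proves Theorem \ref{corr} and the statements about functions.
\item Section \ref{forms} deduces the statements about forms.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Anosov flow}

The splitting $T\M=E_u\oplus E_s\oplus\mathbb RX$ is invariant and H\"older continuous, and there are $C,\theta>0$ with
\begin{equation}\label{eq:anosov}
\|d\varphi_t|_{E_s}\|\leq Ce^{-\theta t},\qquad \|d\varphi_{-t}|_{E_u}\|\leq Ce^{-\theta t}\qquad (t\geq0).
\end{equation}
In particular $J^u$ and $J^s$ are H\"older continuous. We denote the stable, unstable and weak unstable manifolds by $\W^s$, $\W^u$ and $\W^{wu}$.

Orient $E_u$ and $\M$. Let $\alpha$ be the $1$-form with kernel $E_u\oplus E_s$ and $\alpha(X)=1$. Let $\sigma$ be the Riemannian volume form of $E_u$, extended to a $d_u$-form on $\M$ that vanishes when one argument lies in $E_s\oplus\mathbb RX$. The form $\alpha\wedge\sigma$ orients each weak unstable leaf and defines a measure $\ell$ on it. By the definition of $J^u$,
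\begin{equation}\label{eq:jac}
\varphi_t^*\alpha=\alpha,\qquad \varphi_t^*\sigma=e^{-S_tJ^u}\sigma,\qquad \varphi_t^*\ell=e^{-S_tJ^u}\ell .
\end{equation}

Let $D\subset\W^s(q)$ and $U\subset\W^{wu}(q)$ be small open discs centred at a point $q$. For $(x,z)\in D\times U$, let $[x,z]$ be the intersection point of $\W^{wu}_\loc(x)$ and $\W^s_\loc(z)$. The map $(x,z)\mapsto[x,z]$ is a homeomorphism onto an open neighbourhood $\Rc$ of $q$, called a \emph{rectangle}. We use $(x,z)$ as coordinates on $\Rc$, and write $U_x:=[x,U]$ for the weak unstable plaque through $x$. Rectangles are always taken relatively compact in slightly larger ones.

The invariant foliations are absolutely continuous, with continuous positive Jacobians. We use this classical theorem in the following form, where $dx$ is the Riemannian measure on $D$.

\begin{prop}[Absolute continuity, \cite{Ano,PS}]\label{ac}
On each rectangle there are continuous functions $a$ and $j$, bounded above and below by positive constants, such that
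\[
d\vol=a(x,z)\,dx\,d\ell(z),\qquad d\ell|_{U_x}=j(x,z)\,d\ell(z).
\]
\end{prop}

\subsection{Leaf measures and equilibrium states}

Let $W$ be a real H\"older potential. A point $y\in\W^{wu}_\loc(x)$ can be written uniquely as $y=\varphi_ry'$ with $r$ small and $y'\in\W^u_\loc(x)$. Set
\[
w_W(y,x):=S_rW(y')-rP(W)+\int_0^\infty\big(W(\varphi_{-\tau}y')-W(\varphi_{-\tau}x)\big)\,d\tau .
\]
The integral converges uniformly, so $w_W$ is continuous. For points of one local leaf and small $t$, the definition gives
\begin{equation}\label{eq:cocycle}
\begin{gathered}
w_W(y,x)=w_W(y,x')+w_W(x',x),\\
w_W(\varphi_ty,y)=S_tW(y)-tP(W).
\end{gathered}
\end{equation}

The leaf measures in Theorem \ref{main} are those of Climenhaga. The next statement is taken from \cite[Theorems 3.1, 3.4 and 3.10]{Cli}, applied to the reversed flow. Ergodicity and full support are in \cite{BR}, and the product structure goes back to \cite{Hay}.

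\begin{prop}[Leaf measures]\label{leaf}
Each stable leaf carries a Borel measure $m^s_W$, finite on compact sets and positive on non-empty open sets, with the following properties.
\begin{enumerate}
\item If $x\mapsto x'\in\W^{wu}_\loc(x)$ is a local weak unstable holonomy between two stable discs, then $dm^s_W(x')=e^{w_W(x',x)}\,dm^s_W(x)$.
\item The equilibrium state $\mu_W$ is ergodic and has full support. On each rectangle $D\times U$, it is equivalent to the product of $m^s_W$ with a non-zero finite measure on $U$.
\end{enumerate}
\end{prop}

\subsection{Ruelle resonances}

The propagator is $e^{t\bP}\omega=\varphi_{-t}^*(e^{S_tV}\omega)$. We test $\omega\in\mathscr E_0^k$ against $\beta\in\mathscr E_0^{n-1-k}$ through
\[
\langle\omega,\beta\rangle:=\int_\M\omega\wedge\alpha\wedge\beta .
\]
The integrand is unchanged if $\alpha$ is replaced by a smooth $1$-form equal to $1$ on $X$. Hence this pairing identifies distributional sections in degree $k$ with the dual of $\mathscr E_0^{n-1-k}$. For $k=0$ we identify a test function $g$ with $g\,\iota_X\vol$, so that $\langle f,g\rangle=\int fg\,d\vol$.

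The following theorem is the foundation of the theory of resonances; see \cite{FS} and, for bundles and potentials, \cite[Theorems 1 and 2]{DG}.

\begin{prop}[Meromorphic continuation]\label{mero}
The operator $\mathbf R(\lambda):=\int_0^\infty e^{-t\lambda}e^{t\bP}dt$, defined on $\mathscr E_0^k$ for $\re\lambda\gg1$, continues meromorphically to $\mathbb C$ with values in distributional sections. Its polar part at $\lambda_0$ is a finite sum
\[
\sum_{p\geq1}\frac{(\bP-\lambda_0)^{p-1}\Pi_{\lambda_0}}{(\lambda-\lambda_0)^p}.
\]
The range of $\Pi_{\lambda_0}$ is the space of generalized resonant states, that is, of those $u$ with $\WF(u)\subset E_u^*$ that are annihilated by a power of $\bP-\lambda_0$.
\end{prop}

Thus the resonances are the poles of $\mathbf R$. A resonance $\lambda_0$ has \emph{no Jordan block} if $(\bP-\lambda_0)\Pi_{\lambda_0}=0$, and it is \emph{simple} if $\Pi_{\lambda_0}$ has rank one. We use Proposition \ref{mero} only through a standard consequence.

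\begin{lemm}\label{laplace}
Fix $k$ and $\lambda_*\in\mathbb R$. Suppose that $e^{-t\lambda_*}\langle e^{t\bP}\omega,\beta\rangle$ is bounded on $[0,\infty)$ for all $\omega\in\mathscr E_0^k$ and $\beta\in\mathscr E_0^{n-1-k}$. Then $\Res_k\subset\{\re\lambda\leq\lambda_*\}$, and the resonances with real part $\lambda_*$ have no Jordan block. Moreover, the resonant states at $\lambda_*$ form the range of $\Pi_{\lambda_*}$, and
\begin{equation}\label{eq:residue}
\langle\Pi_{\lambda_*}\omega,\beta\rangle=\lim_{\epsilon\to0^+}\epsilon\int_0^\infty e^{-\epsilon t}e^{-t\lambda_*}\langle e^{t\bP}\omega,\beta\rangle\,dt .
\end{equation}
\end{lemm}

\begin{proof}
The integral $\int_0^\infty e^{-t\lambda}\langle e^{t\bP}\omega,\beta\rangle dt$ is holomorphic for $\re\lambda>\lambda_*$, where it is $O((\re\lambda-\lambda_*)^{-1})$. By analytic continuation it equals $\langle\mathbf R(\lambda)\omega,\beta\rangle$ there. So $\mathbf R$ has no pole in this half-plane, and its poles on the boundary have order one. The remaining claims follow from the form of the polar part.
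\end{proof}

\section{Resolvent acting on functions}\label{functions}

Until the end of Subsection \ref{sub:corr}, we fix a real H\"older potential $W$. We drop it from the notation $m^s,w,\mu,\eta,I_t$, and we let $\Phi$ and $T_t$ be as in \eqref{eq:T}. Note that $T_{t+s}=T_tT_s$.

\subsection{Construction of the resonant state}

For a rectangle $\Rc=D\times U$ and $g\in C_c(\Rc)$, set
\begin{equation}\label{eq:eta}
\eta(g):=\int_D\Big(\int_{U_x}g(y)\,e^{w(y,x)}\,d\ell(y)\Big)\,dm^s(x).
\end{equation}
This is the construction of \cite[Theorem 4]{Hum} for the reversed flow, with the smooth factor written as a leaf volume.

\begin{lemm}\label{conformal}
Formula \eqref{eq:eta} defines a finite measure $\eta$ on $\M$ with full support, and
\begin{equation}\label{eq:conformal}
\eta(T_tg)=\eta(g)\qquad\text{for all } g\in C^0(\M),\ t\in\mathbb R.
\end{equation}
On each rectangle,
\begin{equation}\label{eq:product}
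d\eta=a'(x,z)\,dm^s(x)\,d\ell(z),
\end{equation}
where $a'$ is continuous and bounded above and below by positive constants.
\end{lemm}

\begin{proof}
By Proposition \ref{leaf}(1) and \eqref{eq:cocycle}, formula \eqref{eq:eta} is unchanged when $D$ is replaced by any of the stable discs $[D,z]$. Near a point common to two rectangles, both formulas therefore agree with the one based on the stable disc through that point. So they define a global measure. Proposition \ref{ac} gives \eqref{eq:product} with $a'=j\,e^{w([x,z],x)}$, and hence finiteness and full support.

Let $g\in C_c(\Rc)$, and let $|t|$ be so small that the flow moves the support of $g$ within the plaques $U_x$. By \eqref{eq:jac} and \eqref{eq:cocycle}, we have on each plaque
\[
T_tg\cdot e^{w(\cdot,x)}\,\ell=\varphi_t^*\big(g\,e^{w(\cdot,x)}\,\ell\big).
\]
Integrating gives \eqref{eq:conformal} for such $g$ and $t$. A finite partition of unity and the group law give the general case.
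\end{proof}

\subsection{Asymptotics of correlations}\label{sub:corr}

In rectangle coordinates, $\vol$ and $\eta$ have the same factor $\ell$ in the variable $z$. For large $t$, the dependence of $T_tg$ on the stable variable $x$ becomes independent of $t$ and $g$. We can therefore trade one measure for the other.

\begin{prop}\label{compare}
For every $f\in C^0(\M)$ there is $h\in C^0(\M)$ such that, for all $g\in C^0(\M)$,
\[
I_t(f,g)=\int_\M (h\circ\varphi_{-t})\,g\,d\eta+o(1)\qquad\text{as } t\to+\infty .
\]
If $f\geq0$ and $f\not\equiv0$, then $h\geq0$ and $h\not\equiv0$.
\end{prop}

\begin{proof}
Using a non-negative partition of unity, we may assume that $f\in C_c(\Rc)$ for a rectangle $\Rc=D\times U$. The orbits of $[x,z]$ and $z$ approach each other exponentially fast, uniformly on $\Rc$, and $\Phi$ is H\"older. Hence
\[
\kappa(x,z):=\exp\int_0^\infty\big(\Phi(\varphi_\tau[x,z])-\Phi(\varphi_\tau z)\big)\,d\tau
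\]
is continuous and bounded above and below by positive constants. Since $g$ is uniformly continuous, we also have
\begin{equation}\label{eq:distortion}
T_tg([x,z])=\kappa(x,z)\,T_tg(z)+o(1)\,e^{S_t\Phi(z)}
\end{equation}
uniformly on $\Rc$.

The weight in the error term has bounded integral. Indeed, $S_t\Phi([x,z])-S_t\Phi(z)$ is bounded for $t\geq 0$, and $m^s(D)>0$. So \eqref{eq:product} and \eqref{eq:conformal} give
\begin{equation}\label{eq:mass}
\int_Ue^{S_t\Phi}\,d\ell\leq C\int_\Rc e^{S_t\Phi}\,d\eta\leq C\,\eta(T_t1)=C\,\eta(\M).
\end{equation}

Choose $\chi\in C_c(D)$ with $\chi\geq0$ and $\int\chi\,dm^s=1$, and put
\[
F(z):=\int_D(f\kappa a)(x,z)\,dx,\qquad h(x,z):=\frac{\chi(x)F(z)}{\kappa(x,z)\,a'(x,z)} .
\]
Then $h\in C_c(\Rc)$ has the stated sign property, and $\int_D(h\kappa a')(x,z)\,dm^s(x)=F(z)$. Integrate \eqref{eq:distortion} against $f\,d\vol$ and against $h\,d\eta$, first in the variable $x$. In view of \eqref{eq:mass}, we obtain
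\[
\int f\,T_tg\,d\vol=\int_UF\,T_tg\,d\ell+o(1)=\int h\,T_tg\,d\eta+o(1).
\]
Finally, $h\,T_tg=T_t\big((h\circ\varphi_{-t})\,g\big)$, and \eqref{eq:conformal} concludes the proof.
\end{proof}

\begin{lemm}\label{hopf}
For $h\in C^0(\M)$ and $\eta$-almost every $y$,
\[
\lim_{\epsilon\to0^+}\epsilon\int_0^\infty e^{-\epsilon t}h(\varphi_{-t}y)\,dt=\mu(h).
\]
\end{lemm}

\begin{proof}
Let $B$ be the Borel set where this fails. Since $\mu$ is ergodic and Ces\`aro convergence implies Abel convergence, Birkhoff's theorem gives $\mu(B)=0$. Since $h$ is uniformly continuous, $B$ is a union of weak unstable leaves. Its intersection with a rectangle thus has the form $B'\times U$. Proposition \ref{leaf}(2) gives $m^s(B')=0$, and then $\eta(B'\times U)=0$ by \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
Let $h$ be given by Proposition \ref{compare}. That proposition shows that the continuous function $t\mapsto I_t(f,g)$ is bounded on $[0,\infty)$. The term $o(1)$ does not contribute to the Abel limit. By Fubini's theorem, Lemma \ref{hopf} and dominated convergence, this limit is $\mu(h)\eta(g)$. Set $c_W(f):=\mu(h)$. Its positivity follows from the sign property of $h$ and the full support of $\mu$.
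\end{proof}

\subsection{Critical axis}

\begin{proof}[Proof of Theorem \ref{main} for functions]
Take $W=V+J^s$, so that $W-J^u=V+\dv X$. For smooth $f$ and $g$, a change of variables gives
\[
\langle e^{t\bP}f,g\rangle=\int_\M f\,e^{S_t(V+\dv X)}\,g\circ\varphi_t\;d\vol=e^{tP(W)}I^W_t(f,g).
\]
By Theorem \ref{corr}, Lemma \ref{laplace} applies with $\lambda_*=P(W)$, and \eqref{eq:residue} reads
\[
\Pi_{P(W)}f=c_W(f)\,\eta_W .
\]
Since $c_W(1)>0$ and $\eta_W\neq0$, the range of $\Pi_{P(W)}$ is exactly the line spanned by $\eta_W$. This proves (2), and (1) in degree $0$.
\end{proof}

\section{Resolvent acting on forms}\label{forms}

For $\omega\in\mathscr E_0^k$ and $\beta\in\mathscr E_0^{n-1-k}$, a change of variables gives
\begin{equation}\label{eq:pairing}
\langle e^{t\bP}\omega,\beta\rangle=\int_\M e^{S_tV}\,\omega\wedge\alpha\wedge\varphi_t^*\beta .
\end{equation}
If $\beta\in\mathscr E_0^{d_u}$, we define $b_\beta\in C^0(\M)$ by $\beta|_{E_u}=b_\beta\,\sigma|_{E_u}$. The reduction to Theorem \ref{corr} is a matter of linear algebra.

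\begin{lemm}\label{linear}
Let $\beta\in\mathscr E_0^{n-1-k}$. Uniformly on $\M$ and for $t\geq0$,
\begin{equation}\label{eq:lin1}
e^{S_tJ^u}\varphi_t^*\beta=O(e^{-\theta|k-d_s|t}).
\end{equation}
If $k=d_s$, then more precisely
\begin{equation}\label{eq:lin2}
e^{S_tJ^u}\varphi_t^*\beta=(b_\beta\circ\varphi_t)\,\sigma+O(e^{-2\theta t}).
\end{equation}
\end{lemm}

\begin{proof}
It suffices to evaluate $\varphi_t^*\beta$ on $p$ unit vectors of $E_u$ and $p'$ unit vectors of $E_s$, where $p+p'=d_u+d_s-k$. The $d_u$ singular values of $d\varphi_t|_{E_u}$ have product $e^{-S_tJ^u}$, and each is at least $C^{-1}e^{\theta t}$. So the norm of $d\varphi_t$ on $\Lambda^pE_u$ is $O(e^{-S_tJ^u}e^{-\theta(d_u-p)t})$. Its norm on $\Lambda^{p'}E_s$ is $O(e^{-\theta p't})$. The corresponding component of $e^{S_tJ^u}\varphi_t^*\beta$ is therefore $O(e^{-\theta(d_u-p+p')t})$, and
\[
(d_u-p)+p'\geq|p'-(d_u-p)|=|k-d_s| .
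\]
This proves \eqref{eq:lin1}. If $k=d_s$, then $d_u-p=p'$, so the components with $p'\geq1$ are $O(e^{-2\theta t})$. The component with $p'=0$ is $(b_\beta\circ\varphi_t)\sigma$, by \eqref{eq:jac}.
\end{proof}

\subsection{The bundle of $d_s$-forms}

As in \cite[Proposition 4.1]{Hum}, with time reversed, the leaf measures act on a form $\beta\in\mathscr E_0^{d_u}$ supported in a rectangle by
\begin{equation}\label{eq:current}
\langle m^s_V,\beta\rangle:=\int_D\Big(\int_{U_x}e^{w_V(\cdot,x)}\,\alpha\wedge\beta\Big)\,dm_V^s(x).
\end{equation}
On a weak unstable leaf, $\alpha\wedge\beta=b_\beta\,\alpha\wedge\sigma$. Hence $\langle m^s_V,\beta\rangle=\eta_V(b_\beta)$, and this formula defines the current $m^s_V$ globally.

\begin{proof}[Proof of Theorem \ref{main} for $d_s$-forms]
For $\omega\in\mathscr E_0^{d_s}$, define $f_\omega\in C^0(\M)$ by $\omega\wedge\alpha\wedge\sigma=f_\omega\,\vol$. By \eqref{eq:pairing} and \eqref{eq:lin2},
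\[
e^{-tP(V)}\langle e^{t\bP}\omega,\beta\rangle=I^V_t(f_\omega,b_\beta)+O\big(e^{-2\theta t}I^V_t(1,1)\big).
\]
By Theorem \ref{corr}, the first term on the right is bounded and the second tends to $0$. So Lemma \ref{laplace} applies with $\lambda_*=P(V)$, and \eqref{eq:residue} gives $\langle\Pi_{P(V)}\omega,\beta\rangle=c_V(f_\omega)\,\eta_V(b_\beta)$. In other words,
\[
\Pi_{P(V)}\omega=c_V(f_\omega)\,m^s_V .
\]
It remains to see that this operator is not zero. Choose real smooth forms $\omega$ and $\beta$ such that $f_\omega$ and $b_\beta$ are positive at some point. Multiply them by a bump function supported near that point. Then $f_\omega$ and $b_\beta$ are non-negative and not identically zero, so $c_V(f_\omega)>0$ and $\eta_V(b_\beta)>0$. The range of $\Pi_{P(V)}$ is thus the line spanned by $m^s_V\neq 0$. This proves (3), and (1) in degree $d_s$.
\end{proof}

\subsection{Other critical axes}

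\begin{proof}[Proof of Theorem \ref{main}(4)]
For $\omega\in\mathscr E_0^k$ and $\beta\in\mathscr E_0^{n-1-k}$, formulas \eqref{eq:pairing} and \eqref{eq:lin1} give
\[
|\langle e^{t\bP}\omega,\beta\rangle|\leq C\,e^{t(P(V)-\theta|k-d_s|)}\,I^V_t(1,1).
\]
The last factor is bounded by Theorem \ref{corr}. Lemma \ref{laplace} with $\lambda_*=P(V)-\theta|k-d_s|$ completes the proof.
\end{proof}

\end{document}
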